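\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}

\def\ce{\mathbb C}
\def\en{\mathbb N}
\def\er{\mathbb R}
\def\ef{\mathbb F}
\def\ep{\varepsilon}
\def\diam{\operatorname{diam}}
\def\lin{\operatorname{span}}
\def\aco{\operatorname{aco}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\setsep}{;\,}
\newcommand{\clu}[1]{\operatorname{clust}_{w^*}(#1)}
\newcommand{\ca}[1]{\operatorname{ca}(#1)}
\newcommand{\wca}[1]{\widetilde{\operatorname{ca}}(#1)}
\newcommand{\de}[1]{\delta(#1)}
\newcommand{\wde}[1]{\widetilde{\delta}(#1)}
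\newcommand{\cj}[1]{\varepsilon_J(#1)}
\newcommand{\dcj}[1]{\widetilde{\varepsilon}_J(#1)}
\newcommand{\cjr}[1]{\varepsilon_J^R(#1)}
\newcommand{\dcjr}[1]{\widetilde{\varepsilon}_J^R(#1)}

\title{Quantitative Schur property via weak$^*$ cluster points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of Kalenda's comparison of quantitative versions of the Schur property, with the original constants, for real and complex Banach spaces. Its only deep ingredient is the quantitative Rosenthal $\ell_1$-theorem with the optimal constants $2$ and $\pi$. We derive that theorem, for both fields at once, from the weak$^*$ lower semicontinuity of the bidual norm by a diagonal argument, with no Ramsey-type theorem and no independent families of sets. The same method shortens the proof of Kalenda's sufficient condition for the $1$-Schur property.
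\end{abstract}

\maketitle

\section{Introduction}

A number of classical results on bounded sequences in Banach spaces have been sharpened to inequalities. Rosenthal's $\ell_1$-theorem \cite{rosenthal}, extended to complex spaces by Dor \cite{dor}, was quantified by Behrends \cite{behrends}. Another proof is due to Gasparis \cite{gasparis}, and the complex version with the constant $\pi$ appears in \cite[Theorem 3.1]{krulisova} and \cite[Theorem 3.1]{kalenda}. The Schur property has been quantified in two ways. The \emph{$c$-Schur property} of Kalenda and Spurn\'y \cite{qschur} bounds the norm oscillation of a sequence by $c$ times its weak oscillation. The \emph{$c$-strong Schur property}, which for $c=1$ goes back to Godefroy, Kalton and Li \cite{GKL}, asks for $\ell_1$-subsequences of separated sequences, with a prescribed constant.

Kalenda \cite[Propositions 5.1 and 5.6]{kalenda} proved that these two properties and four related conditions are equivalent up to explicit changes of $c$. In particular, a $c$-strong Schur space is $(2c+1)$-Schur, and a $c$-Schur space is $c$-strong Schur in the real case and $\frac\pi2c$-strong Schur in the complex case. No statement of \cite{kalenda} is labelled as the main theorem. We take it to be this comparison, which is the first result announced there, together with the quantitative Rosenthal theorem on which it rests.

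Almost all the difficulty lies in the latter theorem, which is obtained in \cite{kalenda} by quoting the proof of Behrends and adjusting its last computation. That proof starts by establishing a Ramsey-type theorem for tuples of unbounded length. This is used to find a subsequence in which any two disjoint finite sets of terms are separated by a functional. Next, blocks whose coefficients have almost zero sum are built, to cancel the unknown level at which the separation occurs. The complex case requires its own variant of these steps. The other proofs known to us also go through such separation patterns. Their qualitative core, Rosenthal's lemma on independent pairs of sets, has a very short recent proof in \cite{TGA}.

In the present paper we bypass the patterns. We show that, along a suitable subsequence, the norm of a linear combination almost does not increase when each vector in it is replaced by either of two weak$^*$ cluster points $u,v$. The lower $\ell_1$-estimate, with the optimal constant in each field, is then read off from the identity
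$$(su+tv)-(sv+tu)=(s-t)(u-v).$$

Section~\ref{sec:prel} fixes the notation and records two elementary facts.

In Section~\ref{sec:rosenthal} we prove the replacement lemma just described and deduce the quantitative Rosenthal theorem, including the optimality of its constants.

Section~\ref{sec:schur} contains the comparison theorem. The implication with the constant $2c+1$ is reduced there to a triangle inequality in the bidual.

In Section~\ref{sec:m1} we use the same replacement scheme to reprove the sufficient condition for the $1$-Schur property from \cite[Proposition 6.4 and Theorem 6.5]{kalenda}. The results of \cite{kalenda} on weak sequential completeness, direct sums and Lipschitz-free spaces are not treated here.

The last section compares our argument with the earlier ones and lists the ideas borrowed from them.

\section{Preliminaries -- oscillations and cluster points}\label{sec:prel}

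Throughout, $X$ is a Banach space over $\ef\in\{\er,\ce\}$. We write $\aco F$ for the absolutely convex hull of $F$, with $\aco\emptyset=\{0\}$. For a bounded sequence $(x_n)$ in $X$ put
\begin{gather*}
\ca{x_n}=\inf_{n}\diam\{x_k\setsep k\ge n\},\\
\de{x_n}=\sup_{f\in B_{X^*}}\ca{f(x_n)},\qquad
\rho(x_n)=\sup_{f\in B_{X^*}}\limsup_n\abs{f(x_n)}.
\end{gather*}
Let $\clu{x_n}$ be the set of weak$^*$ cluster points of $(x_n)$ in $X^{**}$. By weak$^*$ compactness it is nonempty, and the cluster points of $(f(x_n))$ are exactly the numbers $u(f)$ with $u\in\clu{x_n}$. Therefore
$$\de{x_n}=\diam\clu{x_n},\qquad \rho(x_n)=\sup\{\norm u\setsep u\in\clu{x_n}\}.$$
In particular, $\de{x_n}\le2\rho(x_n)$. In \cite{kalenda}, $\rho(x_n)$ is written as $\widehat{\operatorname{d}}(\clu{x_n},\{0\})$.

The infima of $\operatorname{ca}$ and $\delta$ over all subsequences of $(x_n)$ are denoted by $\wca{x_n}$ and $\wde{x_n}$. For a nonempty bounded set $A\subset X$ let
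$$\beta(A)=\sup\{\wca{x_n}\setsep (x_n)\subset A\},\qquad
\beta_w(A)=\sup\{\wde{x_n}\setsep (x_n)\subset A\}.$$
Lower $\ell_1$-estimates are measured by
$$\cj{x_n}=\sup_n\,\inf\Big\{\Big\|\sum_{k=n}^m a_kx_k\Big\|\setsep m\ge n,\ a_k\in\ef,\ \sum_{k=n}^m\abs{a_k}=1\Big\}$$
and by $\cjr{x_n}$, defined in the same way with real coefficients only. Their suprema over all subsequences are $\dcj{x_n}$ and $\dcjr{x_n}$. Passing to a subsequence does not increase $\delta$ or $\rho$, and does not decrease $\widetilde{\operatorname{ca}}$, $\ep_J$ or $\ep_J^R$.

We will use the following two facts.

\begin{enumerate}[(A)]
\item If $u\in\clu{x_n}$, $z\in X^{**}$ and $a\in\ef$, then
$$\norm{z+au}\le\limsup_n\norm{z+ax_n}.$$
\item Let $\varphi_n$ be real functions on a compact metric space $K$ with a common Lipschitz constant $\lambda>0$, and let $\eta>0$. If $\liminf_n\varphi_n\ge0$ pointwise, then $\varphi_n\ge-\eta$ on $K$ for all large $n$.
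\end{enumerate}

Fact (A) holds because closed balls of $X^{**}$ are weak$^*$ closed. For (B), note that eventually $\varphi_n\ge-\frac\eta2$ on a fixed finite $\frac{\eta}{2\lambda}$-net of $K$.

\section{Quantitative Rosenthal theorem}\label{sec:rosenthal}

In this section $(x_n)$ is a bounded sequence in $X$. For an infinite set $M\subset\en$ we denote by $C_M$ the set of weak$^*$ cluster points of $(x_n)_{n\in M}$. We begin with the replacement lemma.

\begin{lemma}\label{L:replace}
There is an infinite set $M\subset\en$ with the following property. For each $\ep>0$ there are $n_1<n_2<\cdots$ in $M$ such that
$$\Big\|\sum_{k=1}^m a_kx_{n_k}\Big\|\ge\Big\|\sum_{k\in I}a_ku+\sum_{k\in J}a_kv\Big\|-\ep$$
whenever $u,v\in C_M$, $\sum_{k=1}^m\abs{a_k}=1$ and $\{1,\dots,m\}$ is the disjoint union of $I$ and $J$.
\end{lemma}

\begin{proof}
Let $Y=\lin\{x_n\setsep n\in\en\}$. For each infinite $M\subset\en$ define a seminorm on the separable space $Y\times\ef^2$ by
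$$p_M(y,s,t)=\sup\{\norm{y+su+tv}\setsep u,v\in C_M\}.$$
These seminorms are symmetric in $s,t$. They have a common Lipschitz constant, as $(x_n)$ is bounded. If $L\setminus M$ is finite, then $C_L\subset C_M$ and so $p_L\le p_M$.

\smallskip
\noindent{\tt Step 1:} There is $M$ such that $p_L=p_M$ for all infinite $L\subset M$.
\smallskip

Enumerate as $(z_i,r_i)$, $i\in\en$, all pairs formed by a point of a fixed countable dense subset of $Y\times\ef^2$ and a rational number. Put $M_0=\en$. Choose an infinite $M_i\subset M_{i-1}$ with $p_{M_i}(z_i)<r_i$ if there is one, and put $M_i=M_{i-1}$ otherwise. Let $M$ be an infinite set such that each $M\setminus M_i$ is finite.

Suppose that $L\subset M$ is infinite and $p_L(z_i)<r_i$. Then $L\cap M_{i-1}$ was an admissible choice at stage $i$, so $p_M(z_i)\le p_{M_i}(z_i)<r_i$. Thus $p_M\le p_L$ on a dense set, hence everywhere. We fix this $M$ and write $p=p_M$.

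\smallskip
\noindent{\tt Step 2:} For all $y\in Y$ and $a,s,t\in\ef$ we have
$$\liminf_{n\in M}p(y+ax_n,s,t)\ge p(y,s+a,t).$$

Take an infinite $L\subset M$ along which the lower limit is a limit. For $u,v\in C_L\subset C_M$, fact (A) gives
$$\norm{y+au+su+tv}\le\limsup_{n\in L}\norm{y+ax_n+su+tv}\le\lim_{n\in L}p(y+ax_n,s,t).$$
The supremum of the left-hand side over $u,v\in C_L$ is $p_L(y,s+a,t)$, and $p_L=p$.

\smallskip
\noindent{\tt Step 3:} Choice of the subsequence.
\smallskip

By Step 2 and (B) we may choose $n_1<n_2<\cdots$ in $M$ successively so that
\begin{equation}\label{eq:step}
p(y+ax_{n_k},s,t)\ge p(y,s+a,t)-2^{-k}\ep
\end{equation}
for all $y\in\aco\{x_{n_j}\setsep j<k\}$ and $\abs a,\abs s,\abs t\le1$. By symmetry, \eqref{eq:step} also holds with $p(y,s,t+a)$ on the right. Now start from $p(\sum_{k=1}^m a_kx_{n_k},0,0)$. For $k=m,m-1,\dots,1$, remove the term $a_kx_{n_k}$ from the first variable, and add $a_k$ to the second variable if $k\in I$ and to the third one if $k\in J$. Since $\sum\abs{a_k}=1$, inequality \eqref{eq:step} applies each time. Hence
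$$\Big\|\sum_{k=1}^m a_kx_{n_k}\Big\|=p\Big(\sum_{k=1}^m a_kx_{n_k},0,0\Big)\ge p\Big(0,\sum_{k\in I}a_k,\sum_{k\in J}a_k\Big)-\ep,$$
which is the assertion.
\end{proof}

We can now prove all parts of \cite[Theorem 3.1]{kalenda}.

\begin{thm}\label{T:rosenthal}
Every bounded sequence $(x_n)$ in a Banach space $X$ satisfies
\begin{enumerate}[$(a)$]
\item $\de{x_n}\ge2\cjr{x_n}\ge2\cj{x_n}$;
\item $\wde{x_n}\ge2\cjr{x_n}\ge2\cj{x_n}$;
\item $\de{x_n}\ge2\dcjr{x_n}\ge2\dcj{x_n}$;
\item $\wde{x_n}\le2\dcjr{x_n}$;
\item $\wde{x_n}\le\pi\dcj{x_n}$, provided $\ef=\ce$.
\end{enumerate}
\end{thm}

\begin{proof}
$(a)$--$(c)$: Let $0<r<\cjr{x_n}$. For a suitable $n$, the assignment $x_k\mapsto(-1)^kr$, $k\ge n$, defines a real-linear functional of norm at most one on the real span of these vectors. By the Hahn--Banach theorem it extends to $\Re f$ for some $f\in B_{X^*}$, so $\de{x_n}\ge2r$. As $\ep_J^R\ge\ep_J$, this proves $(a)$. Applying $(a)$ to subsequences gives $(b)$ and $(c)$.

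$(d)$ and $(e)$: Given $\ep>0$, take $M$ and $(n_k)$ from Lemma~\ref{L:replace}. For $a_k,I,J$ as in the lemma put $s=\sum_{k\in I}a_k$ and $t=\sum_{k\in J}a_k$. For $u,v\in C_M$ we have
$$\abs{s-t}\norm{u-v}\le\norm{su+tv}+\norm{sv+tu}\le2\Big\|\sum_{k=1}^m a_kx_{n_k}\Big\|+2\ep.$$
Consequently,
\begin{equation}\label{eq:lower}
\Big\|\sum_{k=1}^m a_kx_{n_k}\Big\|\ge\tfrac12\abs{s-t}\diam C_M-\ep\ge\tfrac12\abs{s-t}\,\wde{x_n}-\ep.
\end{equation}
If the $a_k$ are real, the choice $I=\{k\setsep a_k\ge0\}$ gives $s-t=1$, and $(d)$ follows. If they are complex, the mean value of $\sum_k\abs{\Re(e^{i\theta}a_k)}$ over $\theta\in[0,2\pi]$ equals that of $\abs{\cos\theta}$, which is $\frac2\pi$. Pick $\theta$ at which the sum is at least $\frac2\pi$ and let $I=\{k\setsep\Re(e^{i\theta}a_k)\ge0\}$. Then $\abs{s-t}\ge\Re(e^{i\theta}(s-t))\ge\frac2\pi$, and $(e)$ follows.
\end{proof}

\begin{remarks}
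(1) The proof contains the theorem of Rosenthal and Dor. If $(x_n)$ has no weakly Cauchy subsequence, then $\diam C_M>0$. Since $M$ does not depend on $\ep$, we may take $\ep<\frac1\pi\diam C_M$. The first inequality in \eqref{eq:lower} then shows that $(x_{n_k})$ is equivalent to the basis of $\ell_1$.

(2) The basis of $\ell_1$ gives equality in $(a)$--$(d)$. Equality in $(e)$ occurs in the complexification of the real $\ell_1$, as shown in \cite[Examples 3.3 and 5.9]{kalenda}. Here is a direct verification.
\end{remarks}

\begin{example}
Renorm the complex space $\ell_1$ by $\norm a=\max_\theta\sum_k\abs{\Re(e^{i\theta}a_k)}$. Then the unit vectors satisfy $\wde{e_n}=2$ and $\dcj{e_n}=\frac2\pi$.
\end{example}

\begin{proof}
Real vectors keep their norm, so $\wde{e_n}\ge2$ by $(b)$. For $n_1<\dots<n_m$,
$$\Big\|\frac1m\sum_{k=1}^m e^{i\pi k/m}e_{n_k}\Big\|=\max_\theta\frac1m\sum_{k=1}^m\abs{\cos\big(\theta+\tfrac{\pi k}m\big)}\le\frac2\pi+\frac\pi m,$$
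because these averages are Riemann sums for the mean value of the $1$-Lipschitz $\pi$-periodic function $\abs{\cos}$. So $\dcj{e_n}\le\frac2\pi$, and $(e)$ forces equality in both estimates.
\end{proof}

\section{Comparison of quantitative Schur properties}\label{sec:schur}

The next theorem comprises \cite[Propositions 5.1 and 5.6]{kalenda}. Condition $(ii_c)$ in it is the definition of the \emph{$c$-Schur property}. The \emph{$c$-strong Schur property} means that, for $d\in(0,2]$ and $\ep>0$, every normalized $d$-separated sequence has a subsequence with
$$\Big\|\sum_k a_kx_{n_k}\Big\|\ge\Big(\frac{2c}d+\ep\Big)^{-1}\sum_k\abs{a_k}$$
for all finitely supported scalar sequences $(a_k)$. By the definition of $\widetilde\ep_J$, this is exactly condition $(vi_c)$.

\begin{thm}\label{T:main}
For a Banach space $X$ and $c>0$ consider the conditions below, the first four of which are required for all bounded sequences $(x_n)$ in $X$:
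\begin{enumerate}[$(i_c)$]
\item $\limsup\norm{x_n}\le c\rho(x_n)$;
\item $\ca{x_n}\le c\de{x_n}$;
\item $\wca{x_n}\le c\de{x_n}$;
\item $\wca{x_n}\le c\wde{x_n}$;
\item $\beta(A)\le c\beta_w(A)$ for all nonempty bounded $A\subset X$;
\item $\dcj{x_n}\ge\frac d{2c}$ for all $d\in(0,2]$ and all normalized $d$-separated $(x_n)$ in $X$.
\end{enumerate}
Put $\kappa=1$ if $\ef=\er$ and $\kappa=\frac\pi2$ if $\ef=\ce$. Then
\begin{gather*}
(i_c)\Longleftrightarrow(ii_c)\Longrightarrow(iii_c)\Longleftrightarrow(iv_c)\Longleftrightarrow(v_c)\Longrightarrow(i_{2c+1}),\\
(vi_c)\Longrightarrow(iv_c)\Longrightarrow(vi_{\kappa c}).
\end{gather*}
\end{thm}

\begin{proof}
$(i_c)\Rightarrow(ii_c)$: Choose $l_k,m_k\ge k$ with $\norm{x_{l_k}-x_{m_k}}\to\ca{x_n}$. Then $\ca{x_n}\le c\rho(x_{l_k}-x_{m_k})\le c\de{x_n}$.

$(ii_c)\Rightarrow(i_c)$: On the sequence $x_1,-x_1,x_2,-x_2,\dots$ the quantities $\operatorname{ca}$ and $\delta$ take the values $2\limsup\norm{x_n}$ and $2\rho(x_n)$.

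$(ii_c)\Rightarrow(iii_c)\Rightarrow(iv_c)\Rightarrow(v_c)$: The first and the last implications are immediate. For the middle one take the infimum over subsequences in $\wca{x_n}\le\wca{x_{n_k}}\le c\de{x_{n_k}}$.

$(v_c)\Rightarrow(iii_c)$: Each sequence in $A=\{x_n\setsep n\in\en\}$ has a subsequence which is constant or is a subsequence of $(x_n)$. So $\wca{x_n}\le\beta(A)\le c\beta_w(A)\le c\de{x_n}$.

$(iii_c)\Rightarrow(i_{2c+1})$: Passing to a subsequence, we may assume that $\norm{x_n}$ converges to its original upper limit $r$. Let $(y_k)$ be any subsequence of $(x_n)$ and let $u\in\clu{y_k}$. By (A),
$$\norm{y_m}\le\norm{y_m-u}+\norm u\le\diam\{y_k\setsep k\ge m\}+\rho(x_n).$$
Let $m\to\infty$ and take the infimum over $(y_k)$ to get
$$r\le\wca{x_n}+\rho(x_n)\le c\de{x_n}+\rho(x_n)\le(2c+1)\rho(x_n).$$

$(iv_c)\Rightarrow(vi_{\kappa c})$: If $(x_n)$ is normalized and $d$-separated, Theorem~\ref{T:rosenthal}$(d),(e)$ gives
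$$d\le\wca{x_n}\le c\wde{x_n}\le2\kappa c\,\dcj{x_n}.$$

$(vi_c)\Rightarrow(iii_c)$: It suffices to prove the inequality for a subsequence, so assume that $\norm{x_n}\to r$. The case $r=0$ is trivial, so let $r>0$ and $x_n\ne0$ for all $n$. Both $\widetilde{\operatorname{ca}}$ and $\delta$ are positively homogeneous and ignore norm-null perturbations. As $x_n-rx_n/\norm{x_n}\to0$, we may therefore assume that $(x_n)$ is normalized. Let $0<d<\wca{x_n}$. By Ramsey's theorem for pairs, there is a subsequence whose mutual distances are either all at least $d$ or all less than $d$. The choice of $d$ rules out the second option. Thus Theorem~\ref{T:rosenthal}$(c)$ and $(vi_c)$ yield $\de{x_n}\ge2\dcj{x_n}\ge\frac dc$. It remains to let $d\to\wca{x_n}$.
\end{proof}

\begin{remark}
The factor $\frac\pi2$ cannot be lowered, by \cite[Example 5.9]{kalenda}. The optimality of $2c+1$ for every $c\ge1$ was recently proved by N\'u\~nez-Alarc\'on, Pellegrino and Serrano-Rodr\'iguez \cite{NPS}.
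\end{remark}

\section{Asymptotic additivity and the $1$-Schur property}\label{sec:m1}

Replacing the terms of a combination one by one also proves \cite[Proposition 6.4]{kalenda}. This time they are replaced by a point of $X$.

\begin{prop}\label{P:additive}
Suppose that every bounded sequence in $X$ has a subsequence $(x_n)$ for which there is $x\in X$ with
$$\limsup_l\norm{x_{n_l}+y}=\norm{x+y}+\limsup_l\norm{x_{n_l}-x}$$
for all subsequences $(x_{n_l})$ and all $y\in Y=\lin\{x,x_1,x_2,\dots\}$. Then $X$ is $1$-Schur and $1$-strong Schur.
\end{prop}

\begin{proof}
Take a bounded sequence and let $r$ be the upper limit of its norms. Pass to a subsequence $(x_n)$ such that $\norm{x_n}\to r$, the hypothesis holds with some $x$, and $\norm{x_n-x}$ converges to some $b$. For $y\in Y$, all subsequences of $(\norm{x_n+y})$ have the upper limit $\norm{x+y}+b$. By homogeneity,
$$\lim_n\norm{y+ax_n}=\norm{y+ax}+b\abs a,\qquad y\in Y,\ a\in\ef.$$
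Given $\ep>0$, use (B) to choose $n_1<n_2<\cdots$ such that
$$\norm{y+ax_{n_k}}\ge\norm{y+ax}+b\abs a-2^{-k}\ep$$
for $y\in\aco\{x,x_{n_1},\dots,x_{n_{k-1}}\}$ and $\abs a\le1$. If $\sum_{k=1}^m\abs{a_k}=1$, we apply this with $a=a_k$ and $y=\sum_{j<k}a_jx_{n_j}+\sum_{j>k}a_jx$ and sum over $k$. The sum telescopes to
\begin{equation}\label{eq:additive}
\Big\|\sum_{k=1}^m a_kx_{n_k}\Big\|\ge\Big|\sum_{k=1}^m a_k\Big|\norm x+b-\ep.
\end{equation}

If the sequence is $d$-separated, then $b\ge\frac d2$, so \eqref{eq:additive} proves $(vi_1)$. In general $\norm x+b\ge r$, so by \eqref{eq:additive} all convex combinations of $(x_{n_k})$ have norm at least $r-\ep$. The Hahn--Banach theorem gives $f\in B_{X^*}$ with $\Re f(x_{n_k})\ge r-\ep$ for all $k$. Hence $\rho(x_n)\ge r$. This proves $(i_1)$, and so $(ii_1)$.
\end{proof}

As in \cite[Theorem 6.5]{kalenda}, the topological form of the condition is a special case.

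\begin{thm}
Let $\tau$ be a linear topology on $X$ in which each norm-bounded sequence has a convergent subsequence. Suppose that $\limsup\norm{z_n+y}=\norm y+\limsup\norm{z_n}$ for all $y\in X$ and all norm-bounded $\tau$-null sequences $(z_n)$. Then $X$ is $1$-Schur and $1$-strong Schur.
\end{thm}

\begin{proof}
Pass to a subsequence $(x_n)$ with a $\tau$-limit $x$. The assumed equality, used for $(x_{n_l}-x)$ and $x+y$, is the hypothesis of Proposition~\ref{P:additive}.
\end{proof}

\section{Final remarks}\label{sec:final}

The theorems above are known, and the contribution of this paper lies in the proofs. We close by separating what is borrowed from what is changed.

(1) Steps 1 and 2 of Lemma~\ref{L:replace} follow an established plan: stabilize countably many conditions along a diagonal set, and conclude that almost every index can be used next. It occurs in \cite{GP} and in \cite[Lemmas 2.4 and 2.5]{behrends}, and a related stabilization is used in \cite{rosenthal77}. The closest argument we know is the proof of Rosenthal's combinatorial lemma in \cite{TGA}, where the plan is applied to the finite intersections of the given sets.

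What we have not seen elsewhere is its application to the seminorms $p_M$. A proof based on the combinatorial lemma must, in addition, discretize the scalars, select two levels or discs which work for all further subsequences, and convert independent sets back into a norm estimate. The seminorms make these stages unnecessary, since $p_M(y,0,0)$ is the norm to be estimated and $p_M(0,1,-1)$ is the weak oscillation itself. Nor do we need the Ramsey-type theorems used in \cite{behrends,gasparis}, the balanced blocks of \cite{behrends}, or the translation lemma of Knaust and Odell \cite{KO} used in \cite{gasparis}.

(2) The functions $y\mapsto\norm{y+u}$, $u\in X^{**}$, were used by Maurey \cite{maurey} to detect copies of $\ell_1$. The selection by finite nets in Step 3 is Mazur's technique for basic sequences. Exchanging $u$ and $v$ corresponds to the use of two opposite patterns in \cite{rosenthal}. The averaging over $\theta$ comes from \cite[Lemma 6.3]{rudin}, which is also the source of $\pi$ in \cite{kalenda}. Theorem~\ref{T:rosenthal}$(a)$ is a standard Hahn--Banach argument, cf.\ \cite[Lemma 5]{KPS}.

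(3) In Theorem~\ref{T:main}, the routine implications and the two deductions from Theorem~\ref{T:rosenthal} are condensed from \cite{kalenda}. The proof of $(iii_c)\Rightarrow(i_{2c+1})$ given there first establishes the Schur property and then reaches a contradiction by an inductive construction of indices and functionals. Fact (A) replaces both parts.

(4) The selection in Proposition~\ref{P:additive} is a form of \cite[Lemma 6.1]{kalenda}. Keeping the term with $\norm x$ in \eqref{eq:additive} yields both conclusions from one estimate. This removes the case distinctions, the computation in $\ell_1^{**}$ from \cite[Lemma 6.3]{kalenda}, and the appeal to \cite{KO}.

\end{document}
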